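\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\Es}{E^*}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\title{THE TERWILLIGER ALGEBRA OF A DISTANCE-REGULAR GRAPH WITH CLASSICAL PARAMETERS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\G$ be a distance-regular graph with classical parameters $(D,b,\alpha,\beta)$, where $D\ge3$ and $b\ne1$, and let $T$ be its Terwilliger algebra at any vertex. We describe the irreducible $T$-modules of every endpoint. Each has an orthogonal basis indexed by the ideals of a multiset $\Omega$ of real numbers, and we give the action of the adjacency matrix on this basis by product formulas. If the endpoint is $r$, then all but at most $r$ elements of $\Omega$ are prescribed by the intersection numbers, and the module meets each subconstituent in dimension at most $2^r$. As an application, an edge-transitive distance-regular graph with the intersection array of a nonbipartite dual polar graph of diameter at least $15$ is a dual polar graph.
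\end{abstract}

\section{Introduction}

Let $\G$ be a $Q$-polynomial distance-regular graph of diameter $D\ge3$; definitions are collected in Section~\ref{sec:pre}. Given a vertex $x$, the adjacency matrix $A$ and the dual adjacency matrix $A^*$ generate a semisimple algebra $T$, the Terwilliger algebra \cite{Ter}. One would like to know its irreducible modules, and to use them to identify $\G$ from its intersection numbers.

The modules are sorted by their endpoint. There is one module of endpoint $0$. For graphs with classical parameters $(D,b,\alpha,\beta)$, Hobart and Ito \cite{HI}, building on work of Terwilliger, showed that a nonthin module of endpoint $1$ is determined by one eigenvalue of the local graph, and found bases for it. Miklavi\v c \cite{Mi} treated the graphs with $b<-1$ and $a_1\neq0$ that are not near polygons. He found exactly two modules of endpoint $1$, of dimensions $D$ and $2D-2$, and gave the action of $A$ on an $A^*$-eigenbasis of each. For arbitrary endpoint, Ito and Terwilliger \cite{IT} describe the underlying tridiagonal pairs by tensor products of $U_q(\widehat{\mathfrak{sl}}_2)$-modules and Drinfeld polynomials. When $\alpha=b-1$, Terwilliger \cite{Ter2} showed that certain commuting families in $T$ have common eigenbases, and asked for the matrices that describe the action on them.

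Here we treat all endpoints and all graphs with classical parameters and $b\ne1$, known or not. (The graphs with $b=1$ are classified \cite[Theorem 6.1.1]{BCN}.) Let $W$ be an irreducible $T$-module with endpoint $r$, dual endpoint $t$ and diameter $d$. We attach to $W$ a multiset $\Omega$ of $d$ real numbers, in which only $0$ may be repeated. We construct an orthogonal basis of $W$ indexed by the ideals of $\Omega$ (Theorem~\ref{basis}) and compute the action of $A$ on it (Theorem~\ref{action}). We then find what the graph imposes on $\Omega$: apart from at most $r$ elements, it is the progression
\[
\alpha b^i/(b-1)\qquad(r\le i\le D-r-1)
\]
(Theorem~\ref{long}). It follows that $\dim\Es_iW\le2^r$, however large $D$ is, and that $W$ is determined by $r,t,d$ and $r$ local eigenvalues. For $r=1$ we recover the module structure found in \cite{HI,Mi}.

In the last section we apply these results to the dual polar graphs. Among the nonbipartite ones, those of type ${}^2A_{2D-1}$ are characterized by their intersection arrays \cite{IS}. For the other types the obstacle is the possible presence of kites. We show that when $D\ge15$, every edge-transitive graph with such an array is a dual polar graph (Theorem~\ref{polar}). The proof does not use the classification of finite simple groups. We have not been able to remove the assumption of edge-transitivity. We also do not decide which $\Omega$ occur in a given graph.

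Several ideas come from quantum affine algebras. Our strings are the $q$-strings of \cite{CP}, and $\Omega$ plays the role of the set of roots of the Drinfeld polynomial in \cite{IT}. The matrices $R_\zeta$ below are analogous to the $\ell$-root operators of \cite{Y}, and our bases to the Gelfand--Tsetlin bases of tame modules \cite{NaT}. The proofs do not use quantum groups.

\section{Preliminaries}\label{sec:pre}

We follow \cite{BCN,Ter}. Let $\G$ be a distance-regular graph with vertex set $X$, distance $\partial$, diameter $D\ge3$, valency $k$ and intersection numbers $a_i,b_i,c_i$. Write $\G_i(x)$ for the set of vertices at distance $i$ from $x$. Let $A_0,\dots,A_D$ be the distance matrices and $A=A_1$. They act on $V=\CC^X$, which carries the usual Hermitian inner product. Suppose that $\G$ is $Q$-polynomial for the ordering $E_0,\dots,E_D$ of its primitive idempotents.

Fix $x\in X$, and let $\Es_i$ be the coordinate projection onto $\G_i(x)$. The dual adjacency matrix $A^*$ is diagonal with $A^*_{yy}=|X|(E_1)_{xy}$, and $E_iA^*E_j=0$ for $|i-j|>1$. The \emph{Terwilliger algebra} $T$ is generated by $A$ and the $\Es_i$. The space $V$ is an orthogonal direct sum of irreducible $T$-modules.

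Let $W\subseteq V$ be an irreducible $T$-module. There are integers $r,t,d$, called its \emph{endpoint}, \emph{dual endpoint} and \emph{diameter}, such that $\Es_iW\ne0$ exactly for $r\le i\le r+d$, and $E_iW\ne0$ exactly for $t\le i\le t+d$. Moreover
\begin{equation}\label{shape}
\dim\Es_{r+i}W=\dim E_{t+i}W=\dim E_{t+d-i}W\qquad(0\le i\le d)
\end{equation}
\cite[Example 1.4, Lemma 4.5, Corollary 5.7]{ITT}. We also use
\begin{equation}\label{known}
\dim\Es_rW=1,\qquad 2r+d\ge D,
\end{equation}
which are \cite[Theorem 1.3]{NT} and \cite[Lemma 5.1]{Cau}. The module $W$ is \emph{thin} if $\dim\Es_iW\le1$ for all $i$. Let $\hat x$ be the characteristic vector of $x$. The vectors $A_i\hat x$ form a basis of the \emph{primary} module, which is thin with $r=t=0$ and $d=D$. All other irreducible modules have $r,t\ge1$.

\section{Graphs with classical parameters}

Put $[i]=1+b+\dots+b^{i-1}$. The graph $\G$ has \emph{classical parameters} $(D,b,\alpha,\beta)$ if
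\[
c_i=[i](1+\alpha[i-1]),\qquad b_i=([D]-[i])(\beta-\alpha[i]).
\]
Then $b$ is an integer other than $0$ and $-1$. The graph is $Q$-polynomial for the ordering in which $A$ acts on $E_iV$ as $[D-i](\beta-\alpha[i])-[i]$. If $b\neq 1$, the eigenvalue of $A^*$ on $\Es_iV$ is a nonconstant affine function of $b^{-i}$ \cite[Proposition 6.2.1, Corollary 8.4.2]{BCN}. The following notation is in force from now on.

\begin{notation}\label{not}
The graph $\G$ has classical parameters $(D,b,\alpha,\beta)$ with $D\ge3$ and $b\ne1$, so $|b|\ge2$. A vertex $x$ is fixed. We set
\begin{gather*}
\sigma=\frac{\alpha}{b-1},\qquad h=b^D(\beta+\sigma),\qquad h'=\sigma-1,\\
\varepsilon=\sigma b^D+\beta+\sigma-1,\qquad\kappa=b-b^{-1},\\
Y=(b-1)A+\varepsilon I,\qquad K=\sum_{i=0}^Db^{-i}\Es_i .
\end{gather*}
The letter $W$ stands for an irreducible $T$-module with endpoint $r$, dual endpoint $t$ and diameter $d$, and $v$ for a nonzero vector of $\Es_rW$.
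\end{notation}

The eigenvalue of $Y$ on $E_iV$ is $\vartheta_i=hb^{-i}+h'b^i$, and $E_iKE_j=0$ for $|i-j|>1$. Note that
\begin{equation}\label{theta}
b\vartheta_{i+1}-\vartheta_i=(b^2-1)h'b^i,\qquad b\vartheta_i-\vartheta_{i+1}=(b^2-1)hb^{-i-1}.
\end{equation}
We need one of Terwilliger's tridiagonal relations \cite{Ter}.

\begin{lemma}\label{td}
With $g=b+1+b^{-1}$,
\[
Y^3K-gY^2KY+gYKY^2-KY^3+hh'\kappa^2(YK-KY)=0 .
\]
\end{lemma}
\begin{proof}
Multiplying the left side by $E_i$ on the left and $E_j$ on the right gives
\[
(\vartheta_i-\vartheta_j)\bigl(\vartheta_i^2-(b+b^{-1})\vartheta_i\vartheta_j+\vartheta_j^2+hh'\kappa^2\bigr)E_iKE_j .
\]
The first factor vanishes if $i=j$, the second if $|i-j|=1$ by \eqref{theta}, and the third otherwise.
\end{proof}

\section{The matrices $L$, $F$, $R$}

Write $A=L+F+R$, where
\[
L=\sum_i\Es_{i-1}A\Es_i,\qquad F=\sum_i\Es_iA\Es_i,\qquad R=L^t .
\]
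In this section we turn Lemma~\ref{td} into three relations whose coefficients do not depend on the subconstituent.

\begin{definition}
Put $\tilde F=(b-1)F+\varepsilon I$ and
\[
Z=K\tilde F,\qquad N=K^2\bigl(hh'I+(b-1)(LR-bRL)\bigr).
\]
These are real symmetric matrices in $T$ that commute with every $\Es_i$.
\end{definition}

\begin{lemma}\label{three}
The following hold.
\begin{itemize}
\item[\rm(i)] $ZR^2-(b+1)RZR+bR^2Z=0$.
\item[\rm(ii)] $ZN=NZ$.
\item[\rm(iii)] $(b^2-1)(NR-RN)=b^2Z^2R-(b^2+1)ZRZ+RZ^2$.
\end{itemize}
\end{lemma}
\begin{proof}
In the first four terms of Lemma~\ref{td}, the product $\Es_{i+l}Y\Es_{i+n}Y\Es_{i+m}Y\Es_i$ has total coefficient $b^{-i}(1-gb^{-m}+gb^{-n}-b^{-l})$. Substitute $Y=(b-1)(L+R)+\tilde F$ and collect the terms with $l=2,0,1$ in turn. After removing nonzero common factors we obtain
\begin{gather*}
b^{-2}\tilde FR^2-(1+b^{-1})R\tilde FR+bR^2\tilde F=0,\\
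\tilde F(LR-bRL)=(LR-bRL)\tilde F,
\end{gather*}
and
\begin{multline*}
\tilde F^2R-(b+b^{-1})\tilde FR\tilde F+R\tilde F^2+hh'\kappa^2R\\
=(b-1)^2(b+1)\bigl(b^{-2}(LR-bRL)R-R(LR-bRL)\bigr).
\end{multline*}
Since $KR=b^{-1}RK$, multiplying these on the right by $K$, $K^3$ and $K^2$ gives (i), (ii) and (iii).
\end{proof}

\section{Some products in $T$}

We now split $R$ according to the change it makes in the eigenvalue of $Z$.

\begin{definition}
For $\lambda\in\RR$ let $P_\lambda\in T$ be the orthogonal projection onto $\ker(Z-\lambda I)$. For $\zeta\in\RR$ put
\[
R_\zeta=\sum_\lambda P_{\lambda-\kappa\zeta}RP_\lambda,\qquad L_\zeta=R_\zeta^t,\qquad N_\zeta=(b-1)K^2(L_\zeta R_\zeta-bR_\zeta L_\zeta).
\]
Only finitely many of these are nonzero. We have $R=\sum_\zeta R_\zeta$, and $R_\zeta\Es_iV\subseteq\Es_{i+1}V$.
\end{definition}

By the definition and Lemma~\ref{three}(ii),(iii),
\begin{equation}\label{shift}
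ZR_\zeta=R_\zeta(Z-\kappa\zeta I),\qquad NR_\zeta=R_\zeta(N-\kappa\zeta Z+b\kappa\zeta^2I).
\end{equation}

\begin{lemma}\label{rel}
The following hold for $\zeta,\xi\in\RR$.
\begin{itemize}
\item[\rm(i)] $(b\xi-\zeta)R_\zeta R_\xi=(\xi-b\zeta)R_\xi R_\zeta$. In particular $R_\xi^2=0$ and $R_\xi R_{b\xi}=0$ if $\xi\ne0$.
\item[\rm(ii)] $L_\zeta R_\xi=bR_\xi L_\zeta$ if $\zeta\ne\xi$. Hence $N=hh'K^2+\sum_\zeta N_\zeta$.
\item[\rm(iii)] $(\zeta-b\xi)N_\zeta R_\xi=(\zeta-\xi/b)R_\xi N_\zeta$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $G=N-Z^2/2$ and $\gamma=\kappa(b+b^{-1})/2\ne0$. Say that a matrix $H$ has degree $(p,q)$ if $ZH-HZ=-\kappa pH$ and $GH-HG=\gamma qH$. Degrees add under multiplication, and nonzero matrices of distinct degrees are linearly independent. By \eqref{shift}, $R_\zeta$ has degree $(\zeta,\zeta^2)$, so $L_\zeta$ has degree $(-\zeta,-\zeta^2)$.

(i) Lemma~\ref{three}(i) and \eqref{shift} give $\sum_{\zeta,\xi}(b\xi-\zeta)R_\zeta R_\xi=0$. The degree $(\zeta+\xi,\zeta^2+\xi^2)$ determines the unordered pair $\{\zeta,\xi\}$, so the terms belonging to each pair sum to zero.

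(ii) The matrix $LR-bRL=\sum_{\zeta,\xi}(L_\zeta R_\xi-bR_\xi L_\zeta)$ has degree $(0,0)$ by Lemma~\ref{three}(ii). For $\zeta\ne\xi$, the degree $(\xi-\zeta,\xi^2-\zeta^2)$ is nonzero and determines $(\zeta,\xi)$. So the corresponding summand vanishes.

(iii) Put $\Delta=L_\zeta R_\zeta-bR_\zeta L_\zeta$. If $\zeta\ne\xi$, then (i) and (ii) give
\[
(b\xi-\zeta)\Delta R_\xi=b(\xi-b\zeta)R_\xi\Delta .
\]
This also holds for $\zeta=\xi\ne0$, because $R_\xi^2=0$, and it is trivial for $\zeta=\xi=0$. Now use $K^2R_\xi=b^{-2}R_\xi K^2$.
\end{proof}

\begin{definition}
A \emph{weight vector} is a nonzero $u\in\Es_iV$, for some $i$, that is an eigenvector of $Z$ and of every $N_\zeta$. We write $Z(u)$, $N_\zeta(u)$, $N(u)$ for its eigenvalues and put
\[
\Psi_u(z)=z-Z(u)+\frac{hh'b^{-2i}}z+\sum_\zeta\frac{N_\zeta(u)}{z-\zeta}.
\]
\end{definition}

By Lemma~\ref{rel}(ii), the expansion of $\Psi_u$ at infinity is
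\begin{equation}\label{infty}
\Psi_u(z)=z-Z(u)+N(u)z^{-1}+O(z^{-2}).
\end{equation}

\begin{lemma}\label{psi}
If $u$ is a weight vector and $u'=R_\xi u\ne0$, then $u'$ is a weight vector and
\[
\Psi_{u'}(z)=\Psi_u(z)\,\frac{z-\xi/b}{z-b\xi}.
\]
\end{lemma}
\begin{proof}
By \eqref{shift} and Lemma~\ref{rel}(iii), $u'$ is an eigenvector of $Z$, of $N$, and of $N_\zeta$ for $\zeta\ne b\xi$. By Lemma~\ref{rel}(ii) it is also an eigenvector of $N_{b\xi}$.

If $\xi\ne0$, then Lemma~\ref{rel}(iii) with $\zeta=b\xi$ gives $N_{b\xi}(u)=0$. So in all cases both sides of the asserted equation have only simple poles. Their residues agree at every $\zeta\ne b\xi$, again by Lemma~\ref{rel}(iii). By \eqref{shift}, \eqref{infty} and
\[
\frac{z-\xi/b}{z-b\xi}=1+\kappa\xi z^{-1}+b\kappa\xi^2z^{-2}+O(z^{-3}),
\]
their difference is $O(z^{-2})$ at infinity. It has at most one pole, which is simple, so it is zero.
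\end{proof}

\section{The irreducible $T$-modules: a basis}

In this section we construct the multiset $\Omega$ and a basis of $W$. For a multiset $J$ we write $J+\zeta$ for $J$ with one copy of $\zeta$ adjoined. Sums and products over multisets count multiplicities.

\begin{definition}
Let $\Omega$ be a finite multiset of real numbers in which no nonzero element is repeated. The \emph{strings} of $\Omega$ are its maximal progressions $\omega,b\omega,\dots,b^{\ell-1}\omega$ with $\omega\ne0$, together with the multiset of all its zeros, if there are any. An \emph{ideal} of $\Omega$ is a submultiset that consists of an initial segment, possibly empty, of each string.
\end{definition}

Fix a total order $\preceq$ on $\RR$ in which numbers of smaller absolute value come first. By a \emph{monomial} with labels $J=\{\xi_1,\dots,\xi_j\}$ we mean a vector $R_{\xi_j}\cdots R_{\xi_1}v$. Let $v_J$ be the one with $\xi_1\preceq\dots\preceq\xi_j$.

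\begin{lemma}\label{mon}
The following hold.
\begin{itemize}
\item[\rm(i)] A monomial with labels $J$ is a multiple of $v_J$. It is zero if a nonzero label is repeated, or if for some $\xi\neq0$ a factor $R_\xi$ stands to the left of a factor $R_{b\xi}$.
\item[\rm(ii)] $L_\zeta v_{J+\zeta}$ is a multiple of $v_J$, and $L_\zeta v_J=0$ if $\zeta\notin J$.
\item[\rm(iii)] The nonzero $v_J$ are weight vectors, and they form an orthogonal basis of $W$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $\zeta\prec\xi$ then $\zeta\ne b\xi$, so $R_\zeta R_\xi$ is a multiple of $R_\xi R_\zeta$ by Lemma~\ref{rel}(i). Thus the factors can be sorted. In the two cases mentioned, sorting produces $R_\xi^2$ or $R_\xi R_{b\xi}$.

(ii) By \eqref{known}, $v$ is a weight vector. So is every nonzero monomial $u$, by Lemma~\ref{psi}. Therefore $L_\zeta R_\xi u-bR_\xi L_\zeta u$ is zero if $\zeta\ne\xi$, and is a multiple of $u$ if $\zeta=\xi$. As $L_\zeta v=0$, the claim follows from (i) by induction.

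(iii) The span of the $v_J$ is invariant under $L$, $R$, $Z$ and the $\Es_i$, hence under $T$. So it equals $W$. Let $v_J,v_{J'}$ be nonzero with $J\ne J'$. If $|J|\ne|J'|$, they lie in different subconstituents. Otherwise some nonzero number belongs to exactly one of $J,J'$. Choose such a number $\xi$ with $|\xi|$ maximal. By Lemma~\ref{psi}, $\Psi_{v_J}/\Psi_{v_{J'}}$ has a zero or a pole at $b\xi$. Hence $v_J$ and $v_{J'}$ have different eigenvalues for one of the symmetric matrices $Z,N_\zeta$, and they are orthogonal.
\end{proof}

\begin{theorem}\label{basis}
There is a multiset $\Omega=\Omega(W)$ of $d$ real numbers, with no nonzero element repeated, such that $v_J\ne0$ if and only if $J$ is an ideal of $\Omega$. These vectors form an orthogonal basis of $W$, and $v_J\in\Es_{r+|J|}W$. For an ideal $J$, we have $R_\zeta v_J\neq0$ if and only if $J+\zeta$ is an ideal.
\end{theorem}
\begin{proof}
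Form a finite acyclic digraph on the multisets $J$ with $v_J\ne0$, with an arc from $J$ to $J+\zeta$ whenever $R_\zeta v_J\ne0$. Every vertex can be reached from $\emptyset$.

Let $u=v_J$, and suppose that $R_\zeta u$ and $R_\xi u$ are nonzero, where $\zeta\ne\xi$. By Lemma~\ref{mon}, $L_\zeta R_\zeta u=wu$ with $w=\|R_\zeta u\|^2/\|u\|^2>0$. Lemma~\ref{rel}(ii) gives
\[
\la R_\zeta R_\xi u,R_\xi R_\zeta u\ra=b\la R_\xi u,R_\xi L_\zeta R_\zeta u\ra=bw\|R_\xi u\|^2\ne0 .
\]
So both $J+\zeta$ and $J+\xi$ have an arc to $J+\zeta+\xi$. By the diamond lemma, the digraph has a unique sink $\Omega$, and it can be reached from every vertex. In particular $|\Omega|=d$.

If $v_J\ne0$, then some product of matrices $R_\xi$ carries $v_J$ to a nonzero multiple of $v_\Omega$. So $J$ is an ideal of $\Omega$ by Lemma~\ref{mon}(i).

Conversely, let $J\subseteq J'$ be ideals. If $\zeta\in J$ and $\xi\in J'\setminus J$, then either $\zeta\ne b\xi$ or $\zeta=\xi=0$. So, up to a scalar, we can move the factors of $v_{J'}$ with labels in $J$ to the right of all the others. Taking $J'=\Omega$ shows that $v_J\ne0$. Taking $J'=J+\zeta$ then shows that $R_\zeta v_J\ne0$.
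\end{proof}

\begin{corollary}\label{char}
If the strings of $\Omega$ have lengths $\ell_1,\dots,\ell_n$, then
\[
\sum_{i=0}^d\dim(\Es_{r+i}W)z^i=\prod_{m=1}^n(1+z+\dots+z^{\ell_m}).
\]
In particular, $W$ is thin if and only if $n\le1$.
\end{corollary}
\begin{proof}
Count the ideals by size.
\end{proof}

\section{The irreducible $T$-modules: the $A$-action}

To describe the action of $A$ we describe those of $L$, $F$ and $R$. Put
\[
\phi=hb^{-r-t-d},\qquad\phi'=h'b^{t-r}.
\]
Let $J$ and $J+\zeta$ be ideals of $\Omega$. Let $S$ be the string containing $\zeta$, and let $\ell=|S|$ and $j=|J\cap S|$. Define
\begin{align*}
C(J,\zeta)&=[j+1]\prod_{\xi\in J\setminus S}\frac{b\zeta-\xi}{\zeta-\xi},\\
B(J,\zeta)&=-b^{2r+|J|}[\ell-j](\zeta-\phi)(\zeta-\phi')\prod_{\xi\in\Omega\setminus(J\cup S)}\frac{\zeta-b\xi}{\zeta-\xi}.
\end{align*}
Since strings are maximal, $C(J,\zeta)\ne0$.

\begin{lemma}\label{norms}
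For every ideal $J$ of $\Omega$ the following hold.
\begin{itemize}
\item[\rm(i)] $z\Psi_{v_J}(z)=(z-\phi)(z-\phi')\pi_J(z)$, where
\[
\pi_J(z)=\prod_{\xi\in J}\frac{z-\xi/b}{z-\xi}\prod_{\xi\in\Omega\setminus J}\frac{z-b\xi}{z-\xi}.
\]
\item[\rm(ii)] If $J+\zeta$ is an ideal, then $L_\zeta R_\zeta v_J=B(J,\zeta)C(J,\zeta)v_J$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{psi}, the rational function $\Phi(z)=z\Psi_{v_J}(z)/\pi_J(z)$ does not depend on $J$. We first show that it is a polynomial. A string $S=\{\omega,\dots,b^{\ell-1}\omega\}$ with $|J\cap S|=j$ contributes to $\pi_J$ the factor
\[
\frac{(z-\omega/b)(z-b^\ell\omega)}{(z-b^{j-1}\omega)(z-b^j\omega)} .
\]
For $\omega\neq0$ the numbers $\omega/b$ and $b^\ell\omega$ lie outside $\Omega$. The poles of $z\Psi_{v_J}$ are simple. They occur only at nonzero $\zeta$ that can be adjoined to $J$, or removed from $J$, to give an ideal. Each such $\zeta$ is a pole of $\pi_J$. So a pole of $\Phi$ must be a zero of $\pi_J$ for every $J$. A zero of $\pi_\emptyset$ is the number $b^\ell\omega$ belonging to some nonzero string $S$, and this number is not a zero of $\pi_S$. Hence $\Phi$ is a polynomial.

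By \eqref{infty}, $\Phi(z)=z^2-sz+p$ for some $s,p$, and
\begin{equation}\label{Zval}
Z(v_J)=s+(b-1)\Bigl(\sum_{\xi\in\Omega\setminus J}\xi-b^{-1}\sum_{\xi\in J}\xi\Bigr).
\end{equation}
The trace of $Y$ on $W$ is $\sum_Jb^{r+|J|}Z(v_J)$. The identity
\[
\sum_{j=0}^\ell b^j\bigl(b^\ell-b^j-b^{-1}(b^j-1)\bigr)=0
\]
shows, one string at a time, that the second term of \eqref{Zval} contributes nothing to it. So the trace is $sb^r\rho$, where $\rho=\sum_Jb^{|J|}$. By Corollary~\ref{char}, $\rho\neq0$. By \eqref{shape} the trace also equals
\[
\sum_{i=0}^d\vartheta_{t+i}\dim E_{t+i}W=(hb^{-t-d}+h'b^t)\rho .
\]
Thus $s=\phi+\phi'$.

To find $p$, let $\ell\ge0$ be the number of zeros in $\Omega$, and let $J_0$ be an ideal without zeros. Let $J_j$ be $J_0$ with $j$ zeros adjoined, and let $w_j$ be the eigenvalue of $L_0R_0$ on $v_{J_j}$. Then $w_\ell=0$, and we put $w_{-1}=0$. Evaluate $z\Psi_{v_{J_j}}=\Phi\pi_{J_j}$ at $z=0$, using $\pi_{J_j}(0)=b^{d-\ell-2|J_0|}$. The result is
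\begin{equation}\label{zero}
(b-1)(b^{-j}w_j-b^{1-j}w_{j-1})=pb^{2r+d-\ell+j}-hh'b^{-j}\qquad(0\le j\le\ell).
\end{equation}
Summing over $j$ gives $p=hh'b^{-2r-d}=\phi\phi'$.

(ii) The partial sums of \eqref{zero} give $w_j=-hh'b^{j-\ell}[j+1][\ell-j]$, which is the assertion for $\zeta=0$. Let $\zeta\ne0$, and let $w$ be the eigenvalue of $L_\zeta R_\zeta$ on $v_J$. Since $L_\zeta v_J=0$, the residue of $\Psi_{v_J}$ at $\zeta$ is $(b-1)b^{-2r-2|J|}w$. So (i) gives
\[
w=-b^{2r+|J|}\Phi(\zeta)\prod_{\xi\in J}\frac{b\zeta-\xi}{\zeta-\xi}\prod_{\xi\in\Omega\setminus(J+\zeta)}\frac{\zeta-b\xi}{\zeta-\xi}.
\]
The factors from the string of $\zeta$ telescope to $[j+1][\ell-j]$.
\end{proof}

\begin{theorem}\label{action}
The module $W$ has an orthogonal basis of vectors $u_J\in\Es_{r+|J|}W$, indexed by the ideals $J$ of $\Omega$, such that $u_\emptyset=v$ and
\begin{align*}
Ru_J&=\sum_\zeta C(J,\zeta)\,u_{J+\zeta},\\
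Lu_J&=\sum_\zeta B(J-\zeta,\zeta)\,u_{J-\zeta},\\
Fu_J&=\Bigl(\frac{b^{r+|J|}(\phi+\phi')-\varepsilon}{b-1}+b^{r+|J|}\sum_{\xi\in\Omega\setminus J}\xi-b^{r+|J|-1}\sum_{\xi\in J}\xi\Bigr)u_J .
\end{align*}
The sums over $\zeta$ run over the distinct real numbers for which $J+\zeta$, respectively $J-\zeta$, is an ideal. Each product $B(J,\zeta)C(J,\zeta)$ is positive.
\end{theorem}
\begin{proof}
Suppose that $J+\zeta$ and $J+\xi$ are distinct ideals. By the definition of $C$,
\[
(b\xi-\zeta)C(J+\xi,\zeta)C(J,\xi)=(\xi-b\zeta)C(J+\zeta,\xi)C(J,\zeta)\ne0 .
\]
Any two saturated chains of ideals from $\emptyset$ to a given ideal are connected by interchanges of consecutive steps in different strings. So by Lemma~\ref{rel}(i), the rule $u_{J+\zeta}=C(J,\zeta)^{-1}R_\zeta u_J$ defines $u_J$ consistently, as a nonzero multiple of $v_J$. The formulas for $L$ and $F$ follow from Lemma~\ref{norms}(ii) and \eqref{Zval}. Finally, $B(J,\zeta)C(J,\zeta)=\|R_\zeta u_J\|^2/\|u_J\|^2$.
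\end{proof}

\section{The isomorphism class of an irreducible $T$-module}

By Theorem~\ref{action}, two irreducible $T$-modules are isomorphic if and only if they have the same $r$, $t$ and $\Omega$. We now compute $\Omega$ from the $r$th subconstituent. For $0\le m\le D$ let
\[
\eta_m=\la A_mv,v\ra/\|v\|^2 .
\]
This is the eigenvalue of $\Es_rA_m\Es_r$ on $\Es_rW$, and we call it the $m$th \emph{local eigenvalue} of $W$. By the triangle inequality, $\eta_m=0$ for $m>2r$. Define
\begin{align*}
\tau(z)&=\prod_{m=t+d+1}^D(z-hb^{-m})\prod_{m=0}^{t-1}(z-h'b^m),\\
\chi_m(z)&=(-1)^m\prod_{i=0}^{m-1}(1+\alpha[i])\prod_{i=m}^{D-1}(z-\sigma b^i).
\end{align*}

\begin{lemma}\label{poly}
We have
\[
\tau(z)\prod_{\xi\in\Omega}(z-b^r\xi)=\sum_{m=0}^D\eta_m\chi_m(z).
\]
\end{lemma}
\begin{proof}
Put
\begin{gather*}
q_i(z)=\prod_{m=i+1}^D(z-hb^{-m})\prod_{m=0}^{i-1}(z-h'b^m),\qquad Q(z)=\sum_{i=0}^Dq_i(z)E_i,\\
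P=\frac{bYK-KY}{b^2-1}=(b-1)KR+\frac Z{b+1}.
\end{gather*}
We claim that
\[
(zK-P)Q(z)=Q(z)(zK-P^t).
\]
Multiply by $E_i$ on the left and $E_j$ on the right. The claim is then clear unless $|i-j|=1$. In that case it follows from \eqref{theta} and $(z-h'b^i)q_i=(z-hb^{-i-1})q_{i+1}$.

As $Lv=0$, the claim yields
\begin{equation}\label{eigen}
(zK-P)Q(z)v=\Bigl(zb^{-r}-\frac{Z(v)}{b+1}\Bigr)Q(z)v .
\end{equation}
Write $Q(z)v=\sum_Jf_J(z)u_J$. Since $\tau$ divides $q_i$ for $t\le i\le t+d$, it divides every $f_J$. Moreover $f_\emptyset=\sum_iq_i\|E_iv\|^2/\|v\|^2$ is monic of degree $D$.

Let $S_m$ be the initial segment of length $m$ of a string with first term $\omega$. Comparing coefficients of $u_{S_m}$ in \eqref{eigen} gives
\begin{equation}\label{rec}
f_{S_{m-1}}(z)=-(z-b^{r+m-1}\omega)f_{S_m}(z).
\end{equation}
So for each string $S$, the polynomial $\prod_{\xi\in S}(z-b^r\xi)$ divides $f_\emptyset/\tau$. These polynomials are pairwise coprime, and $f_\emptyset/\tau$ is monic of degree $d$. Hence
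\[
f_\emptyset(z)=\tau(z)\prod_{\xi\in\Omega}(z-b^r\xi).
\]

It remains to show that $Q(z)=\sum_m\chi_m(z)A_m$. We apply the above to the primary module. From $a_0=0$ and $a_1=\beta-1+\alpha b[D-1]$ we get $Z(\hat x)-Z(A\hat x)=\kappa\sigma$. So its multiset is the single string $\sigma,\sigma b,\dots,\sigma b^{D-1}$. Since $R^m\hat x=c_1\cdots c_mA_m\hat x$, its basis vectors are $u_{S_m}=\prod_{i<m}(1+\alpha[i])A_m\hat x$. Now \eqref{rec} gives $Q(z)\hat x=\sum_m\chi_m(z)A_m\hat x$. This suffices, because $Q(z)$ is a linear combination of the $A_m$.
\end{proof}

\begin{theorem}\label{long}
The multiset $\Omega$ consists of the numbers $\sigma b^i$ $(r\le i\le D-r-1)$ together with $e$ further elements, where
\[
e=\min\{d,\;2r+d-D\}\le r .
\]
Moreover, the following hold.
\begin{itemize}
\item[\rm(i)] $\dim\Es_iW\le2^e\le2^r$ for all $i$.
\item[\rm(ii)] The isomorphism class of $W$ is determined by $r,t,d$ and $\eta_1,\dots,\eta_e$.
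\end{itemize}
\end{theorem}
\begin{proof}
We have $e\le r$ because $r+d\le D$. If $2r\ge D$, the listed progression is empty and $e=d$. Suppose that $2r<D$. The right side of Lemma~\ref{poly} is then divisible by $\prod_{i=2r}^{D-1}(z-\sigma b^i)$, so it suffices to show that this product is coprime to $\tau$.

Let $2r\le i\le D-1$. Suppose that $\sigma b^i=hb^{-m}$ with $t+d<m\le D$. Then $n=i+m-D$ satisfies $1\le n\le D-1$ by \eqref{known}, and $\beta=\alpha[n]$. This contradicts $b_n\ne0$. Suppose that $\sigma b^i=h'b^m$ with $0\le m<t$. Since $t\le D-d\le2r$, the number $n=i-m$ satisfies $1\le n\le D-1$, and $1+\alpha[n]=0$. This contradicts $c_{n+1}\ne0$.

(i) The listed progression lies in one string. So an ideal of given size is determined by which of the $e$ further elements it contains.

(ii) The polynomial $\chi_m$ has degree $D-m$, and $\eta_0=1$. So $\eta_1,\dots,\eta_e$ determine the top $e+1$ coefficients in Lemma~\ref{poly}. These determine the only unknown factor on the left, which is monic of degree $e$.
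\end{proof}

\begin{corollary}[compare \cite{HI,Mi}]
Suppose that $r=1$. Then either $d=D-2$ and $W$ is thin, or $d=D-1$, $t=1$ and
\[
\Omega=\{\sigma b,\dots,\sigma b^{D-2}\}+\bigl(\sigma+(\eta_1+1)/b\bigr).
\]
In the second case $\dim W=D$ if $\eta_1\in\{-1,\ \alpha b[D-1]-1\}$, and $\dim W=2D-2$ otherwise.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{long} and Corollary~\ref{char}. The extra element is found by comparing coefficients of $z^{D-1}$ in Lemma~\ref{poly}. It extends the progression exactly when it equals $\sigma$ or $\sigma b^{D-1}$.
\end{proof}

\section{Graphs with the parameters of a dual polar graph}

Throughout this section we assume that
\begin{equation}\label{ass}
\alpha=0,\qquad b\ge2,\qquad1<\beta\le b^2 .
\end{equation}
Every nonbipartite dual polar graph has such parameters \cite[Section 9.4]{BCN}. We have $c_i=[i]$ and $a_i=a_1c_i$, where $a_1=\beta-1$. For vertices $y,z$ at distance $2$, let $\mu(y,z)$ be the set of their $b+1$ common neighbours. A \emph{kite} is such a pair together with an edge inside $\mu(y,z)$. Any two distinct vertices have at most $b^2$ common neighbours.

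We use the modules of endpoint at most $2$ through the following estimate.

\begin{lemma}\label{est}
For $f\in\Es_2V$ we have $\|Rf\|^2\le b\|Lf\|^2+(b_2+7b^7)\|f\|^2$.
\end{lemma}
\begin{proof}
Here $\varepsilon=a_1$, and $F$ has norm $a_1[i]$ on $\Es_iV$. So the eigenvalues of $Z$ have absolute value at most $a_1$. It follows that every element $\xi$ of every $\Omega(W)$ satisfies $|\xi|\le2a_1/\kappa\le4a_1/3$.

Divide Lemma~\ref{norms}(i) by $z^2$, take logarithms, and compare coefficients of $z^{-2}$ using \eqref{infty}. This gives
\[
2N(u_J)=Z(u_J)^2-\phi^2-\phi'^2-(b^2-1)\sum_{\xi\in\Omega\setminus J}\xi^2+(1-b^{-2})\sum_{\xi\in J}\xi^2 .
\]
If $u_J\in\Es_2V$ then $|J|\le2$, so $N(u_J)\le3a_1^2$. Since $hh'=-\beta b^D$, the eigenvalues of $LR-bRL$ on $\Es_2V$ are at most
\[
\frac{\beta b^D+3a_1^2b^4}{b-1}=b_2+\frac{\beta b^2+3a_1^2b^4}{b-1}\le b_2+7b^7 .\qedhere
\]
\end{proof}

Call a pair $y,z$ at distance $2$ \emph{bad} if two distinct vertices of $\mu(y,z)$ are at distance at most $2$ in the graph induced on $\G_1(y)$, or in the graph induced on $\G_1(z)$. Otherwise call the pair \emph{good}.

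\begin{lemma}\label{good}
If $y,z$ is a good pair, then every neighbour of $z$ in $\G_2(y)$ is adjacent to exactly one vertex of $\mu(y,z)$.
\end{lemma}
\begin{proof}
Each vertex of $\mu(y,z)$ has $a_1$ common neighbours with $z$. These $b+1$ sets are disjoint and lie in $\G_2(y)$, and $a_2=(b+1)a_1$.
\end{proof}

\begin{lemma}\label{few}
Suppose that $\G$ is edge-transitive, and put $n=5b^6$. The following hold for adjacent vertices $y,y'$.
\begin{itemize}
\item[\rm(i)] At most $n$ neighbours of $y'$ form a bad pair with $y$.
\item[\rm(ii)] At most $a_1n$ vertices of $\G_2(y')$ form a bad pair with $y$.
\item[\rm(iii)] If $\G$ has a kite, then $\mu(y,w)$ contains an edge for at least $k/(2b+2)$ vertices $w\in\G_2(y)$.
\end{itemize}
\end{lemma}
\begin{proof}
As $\G$ is not bipartite, it is vertex-transitive. Its automorphism group has one orbit on arcs, or two orbits of equal size. So a nonnegative invariant function on arcs is at most twice its average.

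The graph on $\G_1(y)$ has $ka_1/2$ edges, and at most $ka_1(a_1-1)/2$ pairs at distance $2$. These have at most $a_1-1$, respectively $b$, common neighbours in $\G_2(y)$. Allowing for both ends of a pair, we find that each vertex lies in at most $ka_1^2(b+1)$ bad pairs. So the averages of the numbers in (i) and (ii) are at most $a_1^2(b+1)^2$ and $a_1^3(b+1)^2$. Since $2a_1^2(b+1)^2\le n$, this proves (i) and (ii).

If there is a kite, then at least $k/2$ neighbours of $y$ lie in a set $\mu(y,w)$ that contains an edge. This gives (iii).
\end{proof}

\begin{theorem}\label{polar}
Assume \eqref{ass} and $D\ge15$. If $\G$ is edge-transitive, then $\G$ is a dual polar graph.
\end{theorem}
\begin{proof}
If $\G$ has no kite, then it is the collinearity graph of a regular near $2D$-gon with $c_i=[i]$ and with $\beta+1\ge3$ points on each line. Such a graph with $b\geq2$ and $D\geq3$ is a dual polar graph \cite{BW,Cam}; see \cite[Theorem 9.4.4]{BCN}.

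Suppose then that $\G$ has a kite, so that $\beta\ge3$. Let $U$ be the set of $w\in\G_2(x)$ for which $\mu(x,w)$ contains an edge. There are $b_2|U|$ edges $wz$ with $w\in U$ and $z\in\G_3(x)$. Call such an edge \emph{single} if $w$ is the only neighbour of $z$ in $U$. We show that few edges are single.

For each $w\in U$ fix an edge $y_0y_1$ in $\mu(x,w)$. Call $wz$ \emph{exceptional} if one of the following holds.
\begin{itemize}
\item[(a)] The pair $y_0,z$ or the pair $y_1,z$ is bad.
\item[(b)] The vertex $z$ has a neighbour $u\in\G_2(x)\setminus\{w\}$ adjacent to $y_0$ or $y_1$, such that the pair $x,u$ is bad or $u$ has at least two neighbours in $\mu(x,w)$.
\end{itemize}
By Lemma~\ref{few}(i), for given $w$ there are at most $2n$ vertices $z$ in (a), and at most $2n+2b^3$ possible vertices $u$ in (b). So $w$ lies on at most $2n+b^2(2n+2b^3)$ exceptional edges.

Let $wz$ not be exceptional, and choose $u\in\mu(y_0,z)\setminus\{w\}$. The pair $x,u$ is good, and $y_0$ is the only neighbour of $u$ in $\mu(x,w)$. So $\partial(u,y_1)=2$, and by Lemma~\ref{good} the vertex $u$ has a neighbour $u'\in\mu(y_1,z)$. We have $u'\ne w$, since $\mu(y_0,z)$ contains no edge. So the pair $x,u'$ is good as well.

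By Lemma~\ref{good}, $u'$ has exactly one neighbour in $\mu(x,u)$. As $b+1\ge3$, there is $y\in\mu(x,u)\setminus\{y_0\}$ that is not adjacent to $u'$. Then $\partial(y,u')=2$, and by Lemma~\ref{good} the vertex $y$ has a neighbour $y'\in\mu(x,u')$. Thus $y,y'$ are adjacent vertices of $\G_1(x)\cap\G_2(z)$. If the pair $y,z$ is good, then $y'$ has a neighbour $w'\in\mu(y,z)$. In that case $w'\in U$, and $w'\ne w$ because $y\notin\mu(x,w)$, so $wz$ is not single.

Therefore a single edge $wz$ that is not exceptional yields an arc $(y,y')$ inside $\G_1(x)$ such that $z\in\G_2(y')$ and the pair $y,z$ is bad. By Lemma~\ref{few}(ii),(iii), the number of such $z$ is at most $ka_1^2n\le2(b+1)a_1^2n|U|$. Each $z$ lies on at most one single edge. So the number of single edges is at most
\[
\bigl(2n+2b^2n+2b^5+2(b+1)a_1^2n\bigr)|U|\le17b^{11}|U| .
\]

Let $f$ be the characteristic vector of $U$. Then $\|Rf\|^2$ is the sum, over our edges $wz$, of the number of neighbours of $z$ in $U$. Hence
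\[
\|Rf\|^2\ge(2b_2-17b^{11})|U| .
\]
By Lemma~\ref{few}(i) the entries of $Lf$ are at most $n$, and their sum is $(b+1)|U|$. So $b\|Lf\|^2\le8b^8|U|$. Lemma~\ref{est} now gives
\[
b_2\le17b^{11}+8b^8+7b^7\le19b^{11}.
\]
But $b_2\ge\beta b^{D-1}\ge3b^{14}\ge24b^{11}$, a contradiction.
\end{proof}

The assumption $b\ge2$ was used to choose $y$. For $b=1$ kites do occur: a Cartesian power of the Shrikhande graph is edge-transitive, has classical parameters $(D,1,0,3)$, and contains kites.

\end{document}
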